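\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PG}{\mathrm{PG}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\title{Nuclei of generalized Korchm\'aros--Mazzocca arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generalized Korchm\'aros--Mazzocca arc of type $(0,m,t)$ is a set of $q(m-1)+t$ points of $\PG(2,q)$, $q=p^n$, whose intersections with lines have size $0$, $m$ or $t$. Csajb\'ok and Weiner classified these sets except when $p$ divides both $m$ and $t$. We study the remaining case. There, for $m\neq t<q$, the $t$-secants can be concurrent only if $m$ divides $t$.

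We prove that this condition is also sufficient when $q\geq 2^mm^3$. This extends the nucleus theorem of G\'acs and Weiner from $m=2$ to every $m$. Some bound on $q$ is needed: for each prime power $s$ we construct an example in $\PG(2,s^4)$ with $m\mid t$ whose $t$-secants are the lines of a subplane. For $q$ odd and $m\mid t$, $1<m<t$, we show that $t>q/(4m)$, and that $t>q/2$ when $q\geq 2^mm^3$.
\end{abstract}

\bigskip

{\it MSC2020 subject classification:} 51E20, 51E21

\section{Introduction}

A KM-arc of type $t$ is a set of $q+t$ points in a projective plane of order $q$ such that every line contains $0$, $2$ or $t$ of them. Korchm\'aros and Mazzocca \cite{KM} introduced these sets and showed that $1<t<q$ forces $q$ to be even and $t$ to divide $q$. An account of the known constructions can be found in \cite{DV}. The basic structural fact about KM-arcs in Desarguesian planes is due to G\'acs and Weiner. Here and later, a line is an $i$-secant of a point set if it contains exactly $i$ of its points.

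\begin{result}[\cite{GW}]
\label{GWresult}
The $t$-secants of a KM-arc of type $t$ in $\PG(2,q)$, $2<t<q$, have a common point.
\end{result}

Csajb\'ok and Weiner \cite{CW} replaced the number $2$ by a parameter.

\medskip
\noindent
{\bf Definition \ref{defarc}} \emph{A non-empty proper subset $\cS$ of $\PG(2,q)$ is a \emph{generalized KM-arc of type $(0,m,t)$} if $|\cS|=q(m-1)+t$ and every line is a $0$-, $m$- or $t$-secant of $\cS$. When $t\neq m$, a \emph{nucleus} of $\cS$ is a point lying on all $t$-secants.}

\medskip

For $t=m$ these are the maximal arcs. Ball, Blokhuis and Mazzocca \cite{BBM,BB} proved that there are none with $1<m<q$ when $q$ is odd. If the characteristic fails to divide one of the parameters, then everything is known.

\begin{result}[{\cite[Theorem 6.10]{CW}}]
\label{CWresult}
Let $\cS$ be a generalized KM-arc of type $(0,m,t)$ in $\PG(2,q)$, $q=p^n$, $p$ prime, and suppose that $p\nmid m$ or $p\nmid t$. Then $\cS$ is a subset of a line, a union of concurrent lines without their common point, an oval, a unital, a maximal arc, or a maximal arc with one point deleted.
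\end{result}

This paper is about the case $p\mid m$, $p\mid t$, which Result \ref{CWresult} leaves open and which contains the original KM-arcs. All lines now have the same intersection number modulo $p$, so the methods by which nuclei are found in \cite{CW} do not apply. Two families without a nucleus appear in \cite{CW}: the complements of Baer subplanes, and some sets of Mason \cite{Mason} in characteristic $3$. Both are explained by a counting obstruction, since for $t<q$ a nucleus can exist only if $m\mid t$ (Proposition \ref{necessary}). The natural question is whether there is any other obstruction. Our first theorem says that, for each $m$, there is none outside finitely many planes.

\medskip
\noindent
{\bf Theorem \ref{main}} \emph{Let $\cS$ be a generalized KM-arc of type $(0,m,t)$ in $\PG(2,q)$, $q=p^n$, with $1<m<t$ and $m\mid t$. Then $\cS$ has a nucleus in each of the following cases:
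\begin{enumerate}[\rm(1)]
\item $q\geq 2^mm^3$,
\item the digits of $t/m-1$ in base $p$ add up to at least $m-1$,
\item $t\leq q/(4m)$, and either $t/m\not\equiv 1 \pmod p$ or $q\geq m^5$.
\end{enumerate}}

For $m=2$ condition (2) always holds, so Result \ref{GWresult} is a special case. For larger $m$ the unrestricted statement is false, in every characteristic.

\medskip
\noindent
{\bf Theorem \ref{family}} \emph{For every prime power $s$ there is a generalized KM-arc of type $(0,s^2,s^4-s^3)$ in $\PG(2,s^4)$ whose $t$-secants are the lines of a subplane of order $s$. In particular, $m\mid t$ and there is no nucleus.}

\medskip

In planes of odd order we obtain a non-existence theorem of Ball--Blokhuis--Mazzocca type.

\medskip
\noindent
{\bf Theorem \ref{odd}} \emph{Let $\cS$ be a generalized KM-arc of type $(0,m,t)$ in $\PG(2,q)$, $q$ odd, with $1<m<t$ and $m\mid t$. Then $t\geq q/(4m-6)$. If $\cS$ has a nucleus, in particular if $q\geq 2^mm^3$, then $t>q/2$.}

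\medskip

The main tool is Theorem \ref{form}. It expresses the gradient of the R\'edei polynomial of $\cS$, whose degree is about $(m-1)q$, through a polynomial $F(Y,Z)$ of degree only $m-2$ in $Y$. Every $t$-secant imposes a translation symmetry on $F$, and in Section \ref{concurrent} we show that, under the conditions of Theorem \ref{main}, this degree is too low for non-concurrent $t$-secants. The symmetric functions $\sigma_j$ of Section \ref{formsection} and the $p$-th power argument of Section \ref{oddsection} are homogeneous versions of ideas from \cite{BBM,BB}. Encoding the tangents of a point set in one bihomogeneous form is an idea used by Ball and Lavrauw \cite{BL} for ordinary arcs; our form is constructed in a different way.

We do not classify the arcs with $p\mid m$ and $p\mid t$. In particular, we say nothing new about those with $m\nmid t$, and we do not know whether $2^mm^3$ can be replaced by a polynomial in $m$.

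\section{Generalized KM-arcs with $m\mid t$}

Throughout, $q=p^n$ with $p$ prime.

\begin{definition}[\cite{CW}]
\label{defarc}
A non-empty proper subset $\cS$ of $\PG(2,q)$ is a \emph{generalized KM-arc of type $(0,m,t)$} if $|\cS|=q(m-1)+t$ and every line is a $0$-, $m$- or $t$-secant of $\cS$. When $t\neq m$, a \emph{nucleus} of $\cS$ is a point lying on all $t$-secants.
\end{definition}

Let $t\neq m$. Counting $\cS$ on the lines through one of its points shows that exactly one of these lines is a $t$-secant. So the $t$-secants partition $\cS$, and their number is $1+q(m-1)/t$.

\begin{proposition}
\label{necessary}
Let $\cS$ be a generalized KM-arc of type $(0,m,t)$ with $m>1$ and $m\neq t<q$. If $\cS$ has a nucleus, then $m\mid t$ or $t=m-1$.
\end{proposition}

\begin{proof}
Let $N$ be the nucleus. As $t<q$, a $t$-secant contains a point $P\notin\cS\cup\{N\}$. The other lines through $P$ are $0$- or $m$-secants. Hence $m$ divides $|\cS|-t=q(m-1)$, and so $m\mid q$. If all $q+1$ lines through $N$ are $t$-secants, then $t=m-1$. Otherwise some point lies on no $t$-secant. Counting from that point gives $m\mid|\cS|$, and hence $m\mid t$.
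\end{proof}

\begin{notation}
\label{setting}
Until the end of Section \ref{oddsection}, unless stated otherwise, $\cS$ is a generalized KM-arc of type $(0,m,t)$ in $\PG(2,q)$ with $1<m<t$ and $m\mid t$. We write $\cT$ for the set of its $t$-secants and put
\[e=t/m-1\geq 1.\]
\end{notation}

\begin{lemma}
\label{comb}
The following statements hold.
\begin{enumerate}[\rm(1)]
\item $m$ is a power of $p$, $t\leq q$ and $m\leq q/2$.
\item $t/m=p^bt_0$, where $b\geq0$ and $t_0\mid m-1$.
\item A point outside $\cS$ which lies on $\tau$ lines of $\cT$ lies on exactly $q/m+(\tau-1)e$ $0$-secants.
\item If $\cS$ has no nucleus and at most $m-2$ lines are deleted from $\cT$, then the remaining lines are not concurrent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P\notin\cS$ lie on $\tau$ $t$-secants and $\mu$ $m$-secants. Then $\tau t+\mu m=q(m-1)+t$. This gives $m\mid q$, and also $q+1-\tau-\mu=q/m+(\tau-1)e$, which is (3). Since $p\mid t$, we have $t\neq q+1$, so $2m\leq t\leq q$ and (1) follows. Part (2) holds because $t\mid q(m-1)$.

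For (4), note that $|\cT|\geq m$, so at least two lines remain. Suppose that they all pass through $P$. Then $P\notin \cS$. As $P$ is not a nucleus, there is a point $a\in\cS$ whose $t$-secant misses $P$. The line $Pa$ is then an $m$-secant. Its $m$ points in $\cS$ lie on $m$ different $t$-secants, all of which miss $P$. They cannot all have been deleted, a contradiction.
\end{proof}

\section{The gradient of the R\'edei polynomial}
\label{formsection}

Let $K$ be the algebraic closure of $\F_q$. We represent each point and each line of $\PG(2,q)$ by a fixed vector of $\F_q^3$, so that the point $a$ is on the line $\ell$ exactly when $\ell\cdot a=0$. For a vector $v$ and a power $r$ of $p$, we write $v^r=(v_1^r,v_2^r,v_3^r)$. The letters $X,Y,Z$ denote triples of variables, and $T$ is a single variable. A polynomial in $K[Y,Z]$ has \emph{bidegree} $(i,j)$ if it is homogeneous of degree $i$ in $Y$ and of degree $j$ in $Z$.

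Put
\[R(X)=\prod_{a\in\cS}X\cdot a,\qquad W=X\times X^q.\]
Thus $R$ is the homogeneous R\'edei polynomial of $\cS$. It has no repeated factor. Define forms $\sigma_j(X)$ of degree $j(q-1)$ by
\begin{equation}
\label{sigma}
\frac{R(X+TX^q)}{R(X)}=\prod_{a\in\cS}\left(1+T(X\cdot a)^{q-1}\right)=\sum_{j\geq0}\sigma_j(X)T^j.
\end{equation}

\begin{lemma}
\label{sigmalemma}
We have $\sigma_j=0$ for $0<j<m$. If $\ell$ is a $0$-secant, then $\sigma_m(\ell)=e+1$ in $\F_p$.
\end{lemma}

\begin{proof}
Take a point $P\notin\cS$ and restrict $X$ to the subspace $X\cdot P=0$ of $K^3$. If $a,b\in\cS$ are collinear with $P$, then $b=\alpha a+\beta P$ with $\alpha\in\F_q^*$, so $(X\cdot a)^{q-1}=(X\cdot b)^{q-1}$ on this subspace. Every line meets $\cS$ in a multiple of $m$ points, so the product in \eqref{sigma} restricts to an $m$-th power. Hence $X\cdot P$ divides $\sigma_j$ for $0<j<m$. By Lemma \ref{comb} (1) there are more than $q^2/2$ points outside $\cS$, while $j(q-1)<q^2/2$. Therefore $\sigma_j=0$.

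At a $0$-secant the product in \eqref{sigma} equals $(1+T^m)^{|\cS|/m}$, and $|\cS|/m=q-q/m+e+1\equiv e+1\pmod p$.
\end{proof}

\begin{theorem}
\label{form}
There is a non-zero polynomial $F\in K[Y,Z]$ of bidegree $(m-2,e)$ such that
\begin{equation}
\label{grad}
\nabla R=F(W,X^m)\,W.
\end{equation}
\end{theorem}

\begin{proof}
In this proof we identify $Z_i$ with $X_i^m$, so that $A=K[Z]$ is a subring of $K[X]$. The vector $V=X^q=Z^{q/m}$ has its entries in $A$, and
\[W_1=X_2V_3-X_3V_2,\qquad W_2=X_3V_1-X_1V_3,\qquad V\cdot W=0.\]

We first prove the statement with denominators. Put $A_3=A[1/Z_3]$. The ring $K[X][1/X_3]$ is a free $A_3$-module of rank $m^3$. Since $V_3$ is a unit of $A_3$, this ring is generated over $A_3$ by $W_1$, $W_2$ and $X_3$, whose $m$-th powers lie in $A$. So the $m^3$ elements
\begin{equation}
\label{basis}
W_1^iW_2^jX_3^k,\qquad 0\leq i,j,k<m,
\end{equation}
generate it as a module, and hence they form a basis. Write $R=\sum c_{ijk}W_1^iW_2^jX_3^k$ with $c_{ijk}\in A_3$.

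Modulo $T^m$, the substitution $X\mapsto X+TV$ fixes $A_3$, $W_1$ and $W_2$, and it sends $X_3$ to $X_3+TV_3$. By Lemma \ref{sigmalemma} it also fixes $R$. Let $k$ be the largest index for which some $c_{ijk}$ is non-zero. After the substitution, the coefficient of $T^k$ is $V_3^k\sum_{i,j}c_{ijk}W_1^iW_2^j\neq0$. Thus $k=0$.

Now look at degrees in $X$ modulo $m$. The polynomial $R$ and the homogeneous elements of $A_3$ have degree $0$, while $W_1$ and $W_2$ have degree $1$. So only terms with $m\mid i+j$ occur, that is,
\[R=c_0+\sum_{j=1}^{m-1}c_jW_1^{m-j}W_2^j,\qquad c_j\in A_3.\]
The elements of $A_3$ have zero gradient, and
\[W_1\nabla W_2-W_2\nabla W_1=(-V_3W_1,\,-V_3W_2,\,V_1W_1+V_2W_2)=-V_3W.\]
It follows that $\nabla R=\Psi W$, where
\[\Psi=-V_3\sum_{j=1}^{m-1}jc_jW_1^{m-j-1}W_2^{j-1}.\]
The rational function $\Psi$ is determined by $\nabla R=\Psi W$, and the argument can be repeated with the indices shifted cyclically. So for some $r\geq1$ there are $G_1,G_3\in K[Y,Z]$, homogeneous of degree $m-2$ in $Y$, such that
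\[Z_1^r\Psi=G_1(W,Z),\qquad Z_3^r\Psi=G_3(W,Z).\]

Next we remove the denominators. The polynomial $H=Z_1^rG_3-Z_3^rG_1$ vanishes at $Y=W$. Put $E=V\cdot Y\in K[Y,Z]$. Modulo $E$, the polynomial $V_3^{m-2}H$ is congruent to a form of degree $m-2$ in $Y_1,Y_2$ with coefficients in $A$. This form vanishes at $(W_1,W_2)$, so it is zero, because \eqref{basis} is a basis. As $E$ is coprime to $Z_3$, we get $H=EH_0$ for a polynomial $H_0$.

The ideal $(Z_1^r,Z_3^r)$ contains $EH_0$. It is primary, and its radical $(Z_1,Z_3)$ does not contain $E$. Hence $H_0=Z_1^rH_3-Z_3^rH_1$, where $H_1,H_3$ may be taken homogeneous of degree $m-3$ in $Y$ (and zero if $m=2$). Then
\[Z_1^r(G_3-EH_3)=Z_3^r(G_1-EH_1),\]
so $G_3-EH_3=Z_3^rF$ for some $F\in K[Y,Z]$, homogeneous of degree $m-2$ in $Y$. Substituting $Y=W$ gives $F(W,X^m)=\Psi$.

Finally, $\Psi$ is homogeneous in $X$ of degree $|\cS|-q-2=(m-2)(q+1)+em$. So we may replace $F$ by its part of degree $e$ in $Z$. We have $F\neq0$, since $R$ is not a $p$-th power.
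\end{proof}

From now on $F$ denotes such a polynomial. The next definition describes how it sees the $t$-secants.

\begin{definition}
A polynomial $G\in K[Y,Z]$ is \emph{adapted} to the line $\ell$ if
\[G(Y,Z+T\ell^m)\equiv G(Y,Z)\pmod{\ell\cdot Y}.\]
\end{definition}

Let $C\in\mathrm{SL}(3,q)$ act on points and on $Y$. Let its inverse transpose act on lines and on $X$, and let the entrywise $m$-th power of the inverse transpose act on $Z$. Then both $W$ and $\nabla R$ are multiplied by $C$. Hence \eqref{grad} and the property of being adapted are preserved, and we may change coordinates freely.

\begin{lemma}
\label{adapted}
The polynomial $F$ is adapted to every line of $\cT$.
\end{lemma}

\begin{proof}
We may assume that the line is $\ell=(0,0,1)$. We have to show that $F((Y_1,Y_2,0),Z)$ does not involve $Z_3$.

Take $a=(a_1,a_2,0)\in\cS$ and substitute $X=(ua_2,-ua_1,v)$, where $u,v$ are variables. Then $X\cdot a=0$ and $W=(u^qv-uv^q)a$. The linear factors of $u^qv-uv^q$ correspond to the $q+1$ lines through $a$, with $u$ corresponding to $\ell$. The line $\ell$ carries $t-1$ further points of $\cS$, and each of the others carries $m-1$. Hence
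\[\nabla R=a\prod_{b\in\cS\setminus\{a\}}X\cdot b=c\,(u^qv-uv^q)^{m-1}u^{t-m}\,a\]
for a constant $c$. Comparing this with \eqref{grad}, we get
\begin{equation}
\label{onpencil}
F\big(a,(u^ma_2^m,-u^ma_1^m,v^m)\big)=c\,u^{em}.
\end{equation}

Write $F((Y_1,Y_2,0),Z)=\sum_{j=0}^eF_j(Y_1,Y_2,Z_1,Z_2)Z_3^{e-j}$, and let $j<e$. By \eqref{onpencil}, the binary form $F_j(Y_1,Y_2,Y_2^m,-Y_1^m)$ vanishes at the $t$ points of $\cS\cap\ell$. Its degree is $m-2+jm<t$, so it is zero. The substitution turns the monomial $Y_1^iY_2^{m-2-i}Z_1^{j-k}Z_2^k$ into a monomial of degree $i+km$ in $Y_1$, up to sign. As $0\leq i<m$, different monomials stay different. Hence $F_j=0$.
\end{proof}

\section{The $t$-secants are concurrent}
\label{concurrent}

We show that an arc without a nucleus satisfies two restrictions. The first one bounds $t$ in terms of $m$. The second one bounds the number of $t$-secants, and with it $q/t$.

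\subsection{The digits of $t/m-1$}

\begin{proposition}
\label{digits}
If $\cS$ has no nucleus, then the digits of $e$ in base $p$ add up to at most $m-2$.
\end{proposition}

\begin{proof}
For a line $\ell$ define the Hasse derivatives $D_\ell^r$ on $K[Y,Z]$ by
\[G(Y,Z+T\ell^m)=\sum_{r\geq0}(D_\ell^rG)\,T^r.\]
These operators are $K[Y]$-linear and commute with each other, also for different lines. They satisfy $D_\ell^iD_\ell^{r-i}=\binom ri D_\ell^r$. A polynomial $G$ is adapted to $\ell$ exactly when $\ell\cdot Y$ divides $D_\ell^rG$ for all $r>0$.

Suppose that for some $k\geq 0$ we have a non-zero polynomial $G$ such that
\begin{enumerate}[(i)]
\item $G$ has bidegree $(m-2-k,e')$, where $e-e'$ is a sum of $k$ powers of $p$,
\item $G$ is adapted to each line of a set $\cT'$, obtained from $\cT$ by deleting $k$ lines.
\end{enumerate}
For $k=0$ we can take $G=F$, by Lemma \ref{adapted}. We claim that if $e'>0$, then there is such a polynomial for $k+1$ as well.

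By (i) we have $k\leq m-2$. So by Lemma \ref{comb} (4) the vectors $\ell\in\cT'$ span $K^3$, and then so do the vectors $\ell^m$. As $e'>0$, the polynomial $G$ is not invariant under all translations of $Z$. Hence $D_\ell^rG\neq0$ for some $\ell\in\cT'$ and $r>0$. Choose $r$ minimal for this $\ell$. Then $\binom riD_\ell^rG=0$ for all $0<i<r$, so $r$ is a power of $p$. By (ii),
\[G'=\frac{D_\ell^rG}{\ell\cdot Y}\]
is a non-zero polynomial, and its bidegree is $(m-3-k,e'-r)$. Let $\ell'\in\cT'\setminus\{\ell\}$ and $j>0$. Then $(\ell\cdot Y)D_{\ell'}^jG'=D_\ell^rD_{\ell'}^jG$ is divisible by $\ell'\cdot Y$, and hence so is $D_{\ell'}^jG'$. Thus $G'$ is adapted to $\ell'$, and the claim follows.

Since $k$ cannot exceed $m-2$, we reach $e'=0$ in at most $m-2$ steps. So $e$ is a sum of at most $m-2$ powers of $p$. The digit sum of $e$ is the least number of terms in such a sum.
\end{proof}

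\subsection{The number of $t$-secants}

\begin{proposition}
\label{fewlines}
Let $r$ be the largest power of $p$ for which $F\in K[Y,Z_1^r,Z_2^r,Z_3^r]$, and put $d=mr+m-2$. If $\cS$ has no nucleus, then $|\cT|\leq d(d-1)+1$.
\end{proposition}

\begin{proof}
Write $F=F_0(Y,Z^r)$ and $M=mr$. By the choice of $r$, the gradient $\nabla_ZF_0$ is not zero. For $\ell\in\cT$, Lemma \ref{adapted} gives $F_0(Y,Z+T\ell^M)\equiv F_0(Y,Z)\pmod{\ell\cdot Y}$. The coefficient of $T$ shows that $\ell\cdot Y$ divides $\ell^M\cdot\nabla_ZF_0$. Giving $Z$ a suitable value in $K^3$, we obtain a non-zero vector $g(Y)$ of forms of degree $m-2$ such that
\[\ell^M\cdot g(y)=0\qquad\text{whenever }\ell\in\cT,\ y\in K^3,\ \ell\cdot y=0.\]

The entries of $h(Y)=g(Y)\times Y^M$ are forms of degree $d$. If $y$ is on $\ell\in\cT$, then both $g(y)$ and $y^M$ are orthogonal to $\ell^M$, so $h(y)$ is a multiple of $\ell^M$. Therefore $h$ vanishes at the common point of any two $t$-secants.

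Call $\ell\in\cT$ \emph{good} if $h$ is not identically zero on $\ell$. A good line meets the other $t$-secants in at most $d$ different points. Suppose that $\ell$ is not good, so that $g_iY_j^M=g_jY_i^M$ on $\ell$ for all $i,j$. Two of the coordinates, say $Y_1$ and $Y_2$, are independent on $\ell$. As $\deg g<M$, it follows that $g_1=g_2=0$ on $\ell$, and then also $g_3=0$ on $\ell$. Thus $\ell\cdot Y$ divides $g$, which can happen for at most $m-2$ lines. By Lemma \ref{comb} (4), the good lines are not concurrent.

So every point $P$ is missed by some good line. The $t$-secants through $P$ meet that line in different points, hence there are at most $d$ of them. Counting the $t$-secants along one good line now gives $|\cT|-1\leq d(d-1)$.
\end{proof}

\begin{corollary}
\label{bounds}
Suppose that $\cS$ has no nucleus.
\begin{enumerate}[\rm(1)]
\item If $\nabla_ZF\neq0$, in particular if $p\nmid e$, then $q\leq(4m-6)t$.
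\item If $p\mid e$, then $m\geq4$ and $q<m^5$.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition \ref{fewlines} says that $q(m-1)/t\leq d(d-1)$. Note that $r\mid e$. In case (1) we have $r=1$ and $d=2m-2$, which gives the bound.

In case (2) the number $t/m=e+1$ is coprime to $p$, so it divides $m-1$ by Lemma \ref{comb} (2). Hence $2\leq e\leq m-2$ and $t\leq m(m-1)$. Since $r\leq e$, we get $d\leq(m+1)(m-2)<m^2$, and so $q<m^4t/(m-1)\leq m^5$.
\end{proof}

\subsection{The nucleus theorem}

\begin{theorem}
\label{main}
Let $\cS$ be a generalized KM-arc of type $(0,m,t)$ in $\PG(2,q)$, $q=p^n$, with $1<m<t$ and $m\mid t$. Then $\cS$ has a nucleus in each of the following cases:
\begin{enumerate}[\rm(1)]
\item $q\geq 2^mm^3$,
\item the digits of $t/m-1$ in base $p$ add up to at least $m-1$,
\item $t\leq q/(4m)$, and either $t/m\not\equiv 1 \pmod p$ or $q\geq m^5$.
\end{enumerate}
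\end{theorem}

\begin{proof}
Case (2) is Proposition \ref{digits}, and case (3) follows from Corollary \ref{bounds}.

For (1), suppose that there is no nucleus. If $p\mid e$, then $m\geq 4$ and $q<m^5\leq2^mm^3$. Let $p\nmid e$, and write $t/m=p^bt_0$ as in Lemma \ref{comb} (2). The last $b$ digits of $e=p^bt_0-1$ are equal to $p-1$, so $b(p-1)\leq m-2$ by Proposition \ref{digits}. As $p\leq2^{p-1}$, this gives $p^b\leq2^{m-2}$, and hence $t<2^{m-2}m^2$. By Corollary \ref{bounds} (1), $q<4mt<2^mm^3$.
\end{proof}

Together with Proposition \ref{necessary}, this decides which of the arcs left open by Result \ref{CWresult} have a nucleus, once $q$ is large compared with $m$.

\begin{corollary}
Let $\cS$ be any generalized KM-arc of type $(0,m,t)$ in $\PG(2,q)$ with $p\mid m$, $p\mid t$ and $m\neq t<q$. If $q\geq2^mm^3$, then $\cS$ has a nucleus if and only if $m\mid t$. \qed
\end{corollary}

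\section{Planes of odd order}
\label{oddsection}

So far we have used only that $\sigma_1,\dots,\sigma_{m-1}$ vanish. For odd $p$, the next coefficient puts a further condition on $F$.

\begin{lemma}
\label{oddlemma}
If $q$ is odd and $t<q$, then $\partial F/\partial Z_1$ and $\partial F/\partial Z_2$ are not both zero.
\end{lemma}

\begin{proof}
Suppose that they are. Then $Z_3\,\partial F/\partial Z_3=eF$ by Euler's formula. Apply the substitution $X\mapsto X+TX^q$ to \eqref{grad}. Its Jacobian matrix with respect to $X$ is the identity. It fixes $W$ modulo $T^q$, and it sends $X^m$ to $X^m+T^mX^{qm}$. Since $m<q$, the coefficients of $T^m$ give
\[\nabla(R\sigma_m)=X_3^{qm}\,\frac{\partial F}{\partial Z_3}(W,X^m)\,W=eX_3^{m(q-1)}\,\nabla R.\]
Put $U=\sigma_m-eX_3^{m(q-1)}$. Then $\nabla(RU)=0$, so $RU$ is a $p$-th power. As $R$ has no repeated factor, $R^{p-1}$ divides $U$. But $p\geq3$, and the degree of $R^2$ exceeds $m(q-1)$. Hence $U=0$.

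Since $t<q$, a $t$-secant contains a point outside $\cS$ other than $(0,0,1)$. By Lemma \ref{comb} (3), this point is on at least $q/m\geq2$ $0$-secants. One of them, say $\ell$, misses $(0,0,1)$, that is, $\ell_3\neq0$. Now Lemma \ref{sigmalemma} gives $U(\ell)=(e+1)-e=1$, a contradiction.
\end{proof}

\begin{theorem}
\label{odd}
Let $\cS$ be a generalized KM-arc of type $(0,m,t)$ in $\PG(2,q)$, $q$ odd, with $1<m<t$ and $m\mid t$. Then $t\geq q/(4m-6)$. If $\cS$ has a nucleus, in particular if $q\geq 2^mm^3$, then $t>q/2$.
\end{theorem}

\begin{proof}
We may assume $t<q$. By Lemma \ref{oddlemma} we have $\nabla_ZF\neq0$. So if there is no nucleus, then $t\geq q/(4m-6)$ by Corollary \ref{bounds} (1), and $q<2^mm^3$ by Theorem \ref{main}.

Now let $(0,0,1)$ be a nucleus, and suppose that $t\leq q/2$. Then $|\cT|\geq2m-1$. Put $f_i=\partial F/\partial Z_i$. A $t$-secant has the form $\ell=(\ell_1,\ell_2,0)$, and by Lemma \ref{adapted} we have $\ell_1^mf_1+\ell_2^mf_2=0$ whenever $\ell\cdot Y=0$. For such $Y$, the pair $(Y_2,-Y_1)$ is a multiple of $(\ell_1,\ell_2)$. Hence $\ell\cdot Y$ divides
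\[Y_2^mf_1-Y_1^mf_2\]
for every $\ell\in\cT$. This polynomial has degree $2m-2<|\cT|$ in $Y$, so it is zero. As $f_1$ and $f_2$ have degree less than $m$ in $Y$, both of them vanish. This contradicts Lemma \ref{oddlemma}. Thus $t>q/2\geq q/(4m-6)$.
\end{proof}

The arcs of type $(0,3,2q/3)$ in \cite[Example 2.8]{CW} show that the inequality $t>q/2$ cannot be improved to $t>2q/3$. We also remark that the proofs of Lemma \ref{sigmalemma}, Theorem \ref{form} and Lemma \ref{oddlemma} remain valid for $1<m=t<q$. Then $e=0$ and $F$ does not involve $Z$, so one recovers the theorem of Ball, Blokhuis and Mazzocca.

\section{Examples without a nucleus}

In this section $s$ is a prime power, $q=s^4$, and $\Pi$ is the subplane $\PG(2,s)$ of $\PG(2,q)$. Subspaces and dimensions are taken over $\F_s$. For a non-zero vector $v\in\F_q^3$ let
\[E(v)=\{v\cdot w\colon w\in\F_s^3\}\]
be the subspace of $\F_q$ spanned by the coordinates of $v$. The kernel of $w\mapsto v\cdot w$ describes the lines of $\Pi$ through $v$. So $\dim E(v)=2$ if and only if the point $v$ lies on exactly one line of $\Pi$.

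\begin{example}
\label{subplane}
Fix $\theta\in\F_q\setminus\F_{s^2}$. Put $B=\F_s+\F_s\theta$ and $\cC=\{\lambda B\colon\lambda\in\F_q^*\}$. Let $\cS_\theta$ be the set of points $v$ of $\PG(2,q)$ for which
\[\dim E(v)=2\qquad\text{and}\qquad E(v)\notin\cC.\]
\end{example}

Since $E(\lambda v)=\lambda E(v)$, the condition does not depend on the vector chosen for the point.

\begin{theorem}
\label{family}
For every prime power $s$ there is a generalized KM-arc of type $(0,s^2,s^4-s^3)$ in $\PG(2,s^4)$ whose $t$-secants are the lines of a subplane of order $s$. In particular, $m\mid t$ and there is no nucleus.
\end{theorem}

\begin{proof}
We show that $\cS_\theta$ has these properties.

Consider the line of $\Pi$ spanned by $w_1,w_2\in\F_s^3$. Its points outside $\Pi$ are $w_1+zw_2$ with $z\in\F_q\setminus\F_s$, and $E(w_1+zw_2)=\F_s+\F_sz$. This subspace is in $\cC$ exactly when $z$ is in the orbit of $\theta$ under $\mathrm{PGL}(2,s)$. The fixed points of a non-identity element of this group lie in $\F_{s^2}\cup\{\infty\}$, so the orbit has $s^3-s$ elements. Hence the line contains $(s^4-s)-(s^3-s)=s^4-s^3$ points of $\cS_\theta$. Each point of $\cS_\theta$ is on one line of $\Pi$, so
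\[|\cS_\theta|=(s^2+s+1)(s^4-s^3)=q(s^2-1)+(s^4-s^3),\]
as required.

Now let $\ell$ be a line which is not a line of $\Pi$, and define $\varphi\colon\F_s^3\to\F_q$ by $\varphi(w)=\ell\cdot w$. The rank of $\varphi$ is $2$ or $3$. The line $\ell$ meets the line $u\in\F_s^3$ of $\Pi$ in the point $u\times\ell$. From $(u\times\ell)\cdot w=\ell\cdot(w\times u)$ we see that $E(u\times\ell)=\varphi(u^\perp)$, where $u^\perp$ is taken in $\F_s^3$. Thus $|\ell\cap\cS_\theta|$ is the number of $2$-dimensional subspaces of $\F_s^3$ whose image under $\varphi$ is $2$-dimensional and not in $\cC$.

If $\varphi$ has rank $2$, then exactly $s^2$ of these subspaces have a $2$-dimensional image, and this image is always $E(\ell)$. So $\ell$ is a $0$-secant or an $s^2$-secant.

If $\varphi$ has rank $3$, then we have to count the $2$-dimensional subspaces of the hyperplane $H=E(\ell)$ of $\F_q$ which are not in $\cC$. We have $\lambda B\subseteq H$ if and only if $\lambda\in H\cap\theta^{-1}H$. The two hyperplanes are different, because $\F_s(\theta)=\F_q$. So there are $s^2-1$ such non-zero $\lambda$. The elements $\lambda$ with $\lambda B\subseteq B$ form a field between $\F_s$ and $B$. This field is $\F_s$, because $\theta\notin\F_{s^2}$. Hence $H$ contains $(s^2-1)/(s-1)=s+1$ members of $\cC$, and $\ell$ meets $\cS_\theta$ in $(s^2+s+1)-(s+1)=s^2$ points.
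\end{proof}

The smallest member of the family is a $56$-set of type $(0,4,8)$ in $\PG(2,16)$, whose $8$-secants are the seven lines of a Fano subplane. So Result \ref{GWresult} already fails for $m=4$ if $q$ is unrestricted. All members have $q=m^2$. Thus, when $m$ is a square, the bound $2^mm^3$ in Theorem \ref{main} (1) cannot be lowered to $m^2$.

\begin{thebibliography}{9}

\bibitem{BB}
S.~Ball and A.~Blokhuis, An easier proof of the maximal arcs conjecture, \emph{Proc. Amer. Math. Soc.} {\bf 126} (1998), 3377--3380.

\bibitem{BBM}
S.~Ball, A.~Blokhuis and F.~Mazzocca, Maximal arcs in Desarguesian planes of odd order do not exist, \emph{Combinatorica} {\bf 17} (1997), 31--41.

\bibitem{BL}
S.~Ball and M.~Lavrauw, Planar arcs, \emph{J. Combin. Theory Ser. A} {\bf 160} (2018), 261--287.

\bibitem{CW}
B.~Csajb\'ok and Zs.~Weiner, Generalizing Korchm\'aros--Mazzocca arcs, arXiv:2008.10347 (2020).

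\bibitem{DV}
M.~De Boeck and G.~Van de Voorde, Elation KM-arcs, arXiv:1705.06372 (2017).

\bibitem{GW}
A.~G\'acs and Zs.~Weiner, On $(q+t,t)$-arcs of type $(0,2,t)$, \emph{Des. Codes Cryptogr.} {\bf 29} (2003), 131--139.

\bibitem{KM}
G.~Korchm\'aros and F.~Mazzocca, On $(q+t)$-arcs of type $(0,2,t)$ in a desarguesian plane of order $q$, \emph{Math. Proc. Cambridge Philos. Soc.} {\bf 108} (1990), 445--459.

\bibitem{Mason}
J.\,R.\,M.~Mason, A class of $((p^n-p^m)(p^n-1),p^n-p^m)$-arcs in $\PG(2,p^n)$, \emph{Geom. Dedicata} {\bf 15} (1984), 355--361.

\end{thebibliography}

\end{document}
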